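\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\ssw}{\mathfrak{sw}}
\newcommand{\bsw}{\overline{\mathfrak{sw}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Pam}{\mathrm{Path}^{\uparrow}}
\newcommand{\pic}{\mathrm{Pic}}

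\title{On the equivariant genera of elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularity, elliptic singularities, elliptic sequence,
Seiberg--Witten invariant, equivariant geometric genus, natural line bundles, splice quotient}

\subjclass[2020]{Primary 32S05, 32S25, 32S50; Secondary 14B05, 57K31}

\begin{abstract}
For an elliptic topological type with rational homology sphere link, Nagy and N\'emethi
identified the length of the elliptic sequence with the maximal geometric genus, with the
canonical Seiberg--Witten invariant and, when the minimal resolution is good, with the path
bound. We extend their theorem to all $spin^c$--structures, with no assumption on the
resolution. We also determine all the values which the equivariant geometric genera can take
on a fixed elliptic graph, and we prove that an elliptic germ satisfies the equivariant
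Seiberg--Witten Invariant Conjecture if and only if it is a splice quotient.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intr}

\subsection{}
Let $(X,o)$ be a complex normal surface singularity whose link $M$ is a rational homology
sphere, and set $H=H_1(M,\Z)$. The geometric genus of the universal abelian cover $(X_{ab},o)$
is the sum of the {\it equivariant geometric genera} $p_{g,h}$, $h\in H$, and $p_{g,0}$ is the
geometric genus $p_g$ of $(X,o)$. These integers depend on the analytic structure. One would
like to know which values they take on a fixed resolution graph $\Gamma$, and how these values
compare with the invariants of $M$.

Two topological invariants are attached to each $h$. The first one, $\Pam_h$, is the upper
bound for $p_{g,h}$ given by computation sequences, see \ref{ss:path}. The second one is the
modified Seiberg--Witten invariant $\bsw_h(M)$ of the corresponding $spin^c$--structure. The
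{\it equivariant Seiberg--Witten Invariant Conjecture} (SWIC) of N\'emethi and Nicolaescu
\cite{NN1,trieste} is the statement that $p_{g,h}=\bsw_h(M)$ for all $h$. It was proposed for
$\Q$--Gorenstein germs. It holds for splice quotients \cite{BN,NCL}, but not in general
\cite{LMN}.

For elliptic graphs the case $h=0$ was settled by Nagy and N\'emethi \cite{NNtop}, after
earlier work in \cite{Yau1,weakly,OkumaEll,NOSZ}. If $B_0\supsetneq\dots\supsetneq B_m$ are the
supports of their elliptic sequence, then
\[
m+1=\max p_g=\bsw_0(M)=\Pam_0 .
\]
Here the maximum runs over the analytic structures, and the last equality was proved under the
assumption that the minimal resolution is good. Later Nagy showed that $p_g$ takes all the
values $1,\dots,m+1$ \cite{Nagy}, and L\'aszl\'o related the elliptic sequence to a polynomial
refinement of $\bsw_0(M)$ \cite{Lcan}. The work closest to ours is \cite{NNIII}. There, for
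good minimal resolutions, Nagy and N\'emethi describe the $h^1$--stratification of the Picard
group of a fixed elliptic germ, and they characterize the end curve condition. The numbers
$p_{g,h}$ of the generic analytic structure are computed in \cite{NNII}.

In this note we treat every $h$ and every analytic structure. Let $r_h$ and $s_h$ be the
smallest effective, respectively antinef, representatives of $h$. Set
$d_h=\chi(r_h)-\chi(s_h)$, and let $n_h$ be the number of supports $B_j$ orthogonal to $s_h$.
Thus $d_0=0$ and $n_0=m+1$. For any elliptic graph with rational homology sphere link we prove
the following statements.

\vspace{1mm}

(1) $\bsw_h(M)=\Pam_h=d_h+n_h$ for every $h$. This number is also the maximum of $h^1(\cL)$
over all analytic structures and all line bundles with Chern class $-r_h$
(Theorem \ref{th:sw}).

\vspace{1mm}

(2) The families $\{p_{g,h}\}_{h\in H}$ realized on $\Gamma$ are given by an explicit formula,
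in terms of a labelling of certain vertices by complex numbers (Theorem \ref{th:all}).

\vspace{1mm}

(3) The maximum of each $p_{g,h}$ has a closed combinatorial expression
(Theorem \ref{th:max}). In contrast with the case $h=0$, it can be smaller than $\bsw_h(M)$ by
an arbitrary amount.

\vspace{1mm}

(4) The equivariant SWIC holds for $(X,o)$ if and only if $(X,o)$ is a splice quotient
(Theorem \ref{th:splice}).

\vspace{1mm}

(5) The equivariant SWIC holds for all the $\Q$--Gorenstein structures on $\Gamma$ if and only
if at most one edge leaves each $B_j$ (Corollary \ref{cor:graphs}).

\vspace{2mm}

The minimal resolution is never assumed to be good. In particular, (1) for $h=0$ removes this
assumption from the theorem of \cite{NNtop}, as was expected there. Statement (2) also gives the
optimal upper bound for $p_g(X_{ab},o)$. In general this bound is a finite maximum and not a
closed formula; Example \ref{ex:EM} shows that its evaluation contains the Erd\H os--Moser
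problem on subset sums. Statement (4) fails already for a graph with $\min\chi=-1$, see
Remark \ref{rem:limit}.

\subsection{}
Section \ref{s:prel} fixes the notations. In section \ref{s:ell} we move the elliptic sequence
to the minimal good resolution and prove the combinatorial lemmas. Section \ref{s:nat} studies
natural line bundles and contains (2) and (3). Statement (1) is proved in section \ref{s:sw}.
The last section contains (4), (5) and the examples.

\section{Preliminaries and notations}\label{s:prel}

\subsection{The lattice of the resolution}\label{ss:lattice}
For the facts collected in this section see \cite{NOSZ,trieste,NNtop}.
{\it Throughout, $M$ is a rational homology sphere and $\tX\to X$ is the minimal good
resolution} of a contractible Stein representative. Its graph $\Gamma$ is a tree with vertex
set $\cV$, and the exceptional curves $E_v$ are rational.

Let $L$ be the lattice generated by the curves $E_v$, and let $L'\supset L$ be its dual, with
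basis $\{E_v^*\}_v$ given by $(E^*_v,E_w)=-\delta_{vw}$. Then $H=L'/L$, and $[l']$ denotes the
class of $l'$. We write $l'_v=-(l',E^*_v)$ for the coefficient of $E_v$ in $l'$, and
$|l'|\subset\cV$ for the support. Inequalities, minima and maxima of cycles are taken
coefficientwise. A subset $B\subset\cV$ is identified with the full subgraph on it, and
\[
l'\perp B \quad\text{means that}\quad (l',E_v)=0\ \text{ for all } v\in B .
\]
The Lipman cone is $\cS'=\{l'\in L':(l',E_v)\le 0\text{ for all }v\}$. All the coefficients of
its nonzero elements are positive. The fundamental cycle $Z_{min}$ is the smallest nonzero
element of $\cS'\cap L$. The canonical cycle $Z_K$ is defined by $(Z_K,E_v)=E_v^2+2$, and
$\chi(l')=-(l',l'-Z_K)/2$. We also write
\[
\chi_{l'}(l):=\chi(l'+l)-\chi(l')=\chi(l)-(l',l).
\]

For $l'\in L'$ the set $(l'+L_{\ge0})\cap\cS'$ has a smallest element $s(l')$. It is reached
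from $l'$ by a {\it Laufer sequence}, that is, by steps $z\mapsto z+E_v$ with $(z,E_v)>0$.
Along such a sequence $\chi$ is non--increasing. If $l\in L$ and $0<l\le Z_{min}$, then
$s(l)=Z_{min}$. For $h\in H$ let $r_h$ be the representative with coefficients in $[0,1)$. Then
$s_h:=s(r_h)$ is the smallest element of $\cS'$ of class $h$. We set
$d_h:=\chi(r_h)-\chi(s_h)$.

\subsection{Line bundles}\label{ss:lb}
The Chern class map $c_1:\pic(\tX)\to L'$ is onto, and its kernel is the vector space
$\pic^0(\tX)=H^1(\cO_{\tX})$. In particular, $\pic(\tX)$ is torsion free. The homomorphism
$l\mapsto\cO_{\tX}(l)$ extends uniquely from $L$ to a section of $c_1$. Its values
$\cO_{\tX}(l')$ are the {\it natural line bundles}. One has
\[
p_{g,h}=h^1(\cO_{\tX}(-r_h)),\qquad p_g(X_{ab},o)=\sum_{h\in H}p_{g,h}.
\]

Let $c_1(\cL)=-l'$ and $l\in L_{\ge0}$. The number $h^1(l,\cL)$ is non--decreasing in $l$, and
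it equals $h^1(\cL)$ for $l\gg0$. Since $\chi(\cL|_l)=\chi_{l'}(l)$, the cohomology sequence of
$\cL(-l)\subset\cL$ gives
\begin{equation}\label{eq:RR}
\dim H^0(\cL)/H^0(\cL(-l))=\chi_{l'}(l)+h^1(\cL)-h^1(\cL(-l)).
\end{equation}
If $F$ is the exceptional part of the divisor of a section of $\cL$, then $l'+F\in\cS'$. Hence
the left hand side of (\ref{eq:RR}) vanishes for $l=s(l')-l'$, and
\begin{equation}\label{eq:shift}
h^1(\cL)=\chi(l')-\chi(s(l'))+h^1(\cL(l'-s(l'))).
\end{equation}
In particular, $p_{g,h}=d_h+h^1(\cO_{\tX}(-s_h))$.

\subsection{The invariants $\Pam_h$}\label{ss:path}
An {\it increasing path} is a sequence $\gamma=\{l_i\}_{i=0}^t$ in $L'$ with
$l_{i+1}=l_i+E_{v(i)}$. Put $S(\gamma)=\sum_{i<t}\max\{0,\chi(l_i)-\chi(l_{i+1})\}$ and
\[
\Pam_h:=\min\{S(\gamma)\,:\ l_0=r_h,\ \ l_t\in Z_K+\cS'\}.
\]
By \cite[Lemma 2.3.2]{NNtop}, $\Pam_0$ is the invariant $\Pam$ of that paper.

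Assume that $c_1(\cL)=-r_h$, and set $\cL_i=\cL(r_h-l_i)$. Then $h^1(\cL_i)-h^1(\cL_{i+1})$ is
at most $h^1(E_{v(i)},\cL_i)$, which is the $i$-th summand of $S(\gamma)$. Moreover,
$h^1(\cL_t)=0$ by the Grauert--Riemenschneider vanishing theorem. Therefore
\begin{equation}\label{eq:path}
h^1(\cL)\le\Pam_h .
\end{equation}

\section{Elliptic graphs. The elliptic sequence and its neighbours}\label{s:ell}

\subsection{The elliptic sequence in the minimal good resolution}\label{ss:seq}
From now on $\Gamma$ is elliptic, that is, $\min_{l\in L_{>0}}\chi(l)=0$.

\begin{proposition}\label{prop:seq}
There are connected subgraphs $\cV\supseteq B_0\supsetneq\dots\supsetneq B_m$, with fundamental
cycles $Z_j$ and canonical cycles $K_j$, which have the following properties.

(a) $K_j\in L_{>0}$, $|K_j|=B_j$ and $\chi(K_j)=\chi(Z_j)=0$.

(b) Set $C:=K_m$. If $l\in L_{>0}$ and $\chi(l)=0$, then $l\ge C$.

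(c) $Z_K=s_{[Z_K]}+K_0$ and $s_{[Z_K]}\perp B_0$. For $j<m$ one has $K_j=Z_j+K_{j+1}$ and
$Z_j\perp B_{j+1}$.

(d) $E_v^2\le-2$ for $v\notin B_m$.

(e) $Z_{min}\not\perp B_0$.
\end{proposition}

\begin{proof}
In the minimal resolution these are known properties of the minimally elliptic cycle
\cite{Laufer77} and of the elliptic sequence of Nagy and N\'emethi
\cite[3.3.1, 3.4.1, 3.4.4]{NNtop}. (There $Z_j$ and $K_j$ are denoted by $Z_{B_j}$ and $C_j'$.)
So assume that the minimal resolution $\bar X$ is not good. Let $\pi:\tX\to\bar X$ be the
natural map, and let $\bar C$ be the minimally elliptic cycle of $\bar X$.

Add the curves not contained in $|\bar C|$ to $\bar C$ one by one, keeping the support
connected. Since $\chi$ remains nonnegative, each new curve is smooth rational and has
intersection number one with the previous cycle. Hence normal crossing fails only at singular
points of $|\bar C|$, and no other curve passes through such a point. By
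\cite[Proposition 3.5]{Laufer77} and $H_1(M,\Q)=0$, the curve $|\bar C|$ is a rational curve
with one cusp, or two tangent rational curves, or three rational curves through one point. In
each case its total transform consists of a $(-1)$--curve $E_0$ and three neighbours
$E_1,E_2,E_3$, and has canonical cycle $C=2E_0+E_1+E_2+E_3$.

Let $B_j$ be the total transforms of the supports in $\bar X$. The map $\pi^*$ preserves the
intersection form, $\chi$, the fundamental cycles and the cycles $s_h$. The cycles
$Z_K,K_0,\dots,K_m$ all differ from the corresponding pull--backs by the same integral cycle.
This gives (c), and then (a), (d) and (e) follow.

Let $l$ be as in (b). Then $y=\min\{l,C\}$ is nonzero, since otherwise $l$ would contradict (b)
in $\bar X$. We have
\[
\chi(y)+\chi(\max\{l,C\})=\chi(l)+\chi(C)-(l-y,C-y)\le0,
\]
so $\chi(y)=0$, and $\chi(C-y)=\chi(y)=0$. If $y\ne C$, then one of the cycles $y$ and $C-y$ is
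nonzero and reduced. This is impossible, because on a tree such a cycle has $\chi\ge1$.
\end{proof}

Thus $m+1$ is the length of the elliptic sequence in the sense of \cite{NNtop}. We set
$B_{-1}=\cV$, $B_{m+1}=\emptyset$ and $K_{m+1}=0$. For $l'\in\cS'$ and $h\in H$ define
\begin{equation}\label{eq:j}
j(l'):=\min\{\,0\le j\le m+1: l'\perp B_j\},\qquad n_h:=m+1-j(s_h).
\end{equation}
The next lemma is a form of \cite[Remark 3.4.7(c)]{NNtop}.

\begin{lemma}\label{lem:can}
If $l\in L_{>0}$ and $Z_K-l\perp|l|$, then $l=K_j$ for some $0\le j\le m$.
\end{lemma}

\begin{proof}
We have $\chi(l)=0$, hence $l\ge C$. By \ref{prop:seq}{\it (d)}, $Z_K-l\in\cS'$. Thus
$Z_K-l\ge s_{[Z_K]}$, that is, $l\le K_0$. Let $j$ be maximal with $l\le K_j$. If $l\ne K_j$,
then $j<m$, and $K_j-l$ is a nonzero element of the Lipman cone of $B_j$. Then $K_j-l\ge Z_j$,
so $l\le K_{j+1}$, a contradiction.
\end{proof}

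\subsection{Two families of paths}
For the canonical $spin^c$--structure, arguments of the following type appear in
\cite{NOSZ,NNtop}.

\begin{lemma}\label{lem:paths}
(a) There is an increasing path from $0$ to $K_i$ along which $\chi\in\{0,1\}$ and $\chi$
decreases exactly $m+1-i$ times.

(b) Let $l'\in\cS'$ and $l\in L_{\ge0}$. For some $i$ with $j(l')\le i\le m+1$ there is an
increasing path from $K_i$ to $l$ along which $\chi_{l'}$ is non--decreasing. For this $i$ one
has $h^1(l,\cL)=h^1(K_i,\cL)$ whenever $c_1(\cL)=-l'$.
\end{lemma}

\begin{proof}
(a) A Laufer sequence gives a path from $0$ to $Z_j$ along which $\chi$ rises to $1$ at the
first step and is non--increasing afterwards. The same holds for $C$: either $C=Z_m$, or we are
in the non--good case and we add $E_0,E_1,E_2,E_3,E_0$ in this order. Concatenate the paths of
$Z_i,\dots,Z_{m-1},C$, and use that $\chi(Z_j+z)=\chi(z)$ if $|z|\subset B_{j+1}$.

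(b) Starting from $l$, subtract curves $E_v$ of the support as long as this does not increase
$\chi_{l'}$. Suppose that we stop at $z>0$. Since
\[
\chi_{l'}(z-E_v)-\chi_{l'}(z)=1+(l'+z-Z_K,E_v),
\]
we have $(l'+z-Z_K,E_v)\ge0$ for all $v\in|z|$. Summation with weights $z_v$ gives
$(l',z)-2\chi(z)\ge0$. But $(l',z)\le0\le\chi(z)$, so all these inequalities are equalities.
Hence $l'\perp|z|$ and $Z_K-z\perp|z|$. By Lemma \ref{lem:can}, $z=K_i$ with $i\ge j(l')$.

At each step $y\mapsto y+E_v$ of the resulting path, the kernel $\cL(-y)|_{E_v}$ of
$\cL|_{y+E_v}\to\cL|_y$ is a line bundle on $\mathbb P^1$ with nonnegative Euler
characteristic. So its $H^1$ vanishes, and $h^1(y+E_v,\cL)=h^1(y,\cL)$.
\end{proof}

\subsection{The neighbours of the supports}\label{ss:neigh}
For $0\le k\le m$ let $R_k$ be the set of vertices outside $B_k$ which are adjacent to $B_k$.
Each $w\in R_k$ has a unique neighbour $u(w)$ in $B_k$. The next lemma is essentially
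\cite[Lemma 3.2.7]{NNIII}.

\begin{lemma}\label{lem:glue}
Let $w\in R_k$ and $u=u(w)$. Then $(K_k)_u=1$ and $u\notin B_{k+1}$. The vertex $u$ has a single
neighbour in $B_k$, whose coefficient in $K_k$ is $2$. Moreover,
$R_k\subset B_{k-1}\setminus B_k$.
\end{lemma}

\begin{proof}
From $0\le\chi(K_k+E_w)=1-(K_k)_u$ we get $(K_k)_u=1$. Hence $u\notin B_{k+1}$ by
\ref{prop:seq}{\it (c)}. By adjunction, at any vertex with coefficient $1$ in $K_k$ the
coefficients of the neighbours add up to $2$. If $u$ had two neighbours with coefficient $1$,
we could continue from them and obtain an infinite string. Finally, if $k\ge1$ and
$w\notin B_{k-1}$, then $w\in R_{k-1}$, and the first statement for $k-1$ gives the
contradiction $u\notin B_k$.
\end{proof}

In particular, the sets $R_k$ are disjoint. Let $R$ be their union. Two distinct vertices
$w,w'\in R_k$ with $u(w)=u(w')$ will be called {\it twins}.

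\begin{lemma}\label{lem:const}
For $1\le k\le m$ the cycles $Z_0,\dots,Z_{k-1}$ have the same coefficients on $B_k\cup R_k$.
\end{lemma}

\begin{proof}
Fix $i<k$. The cycle $Y=Z_i-Z_{k-1}$ is effective and $Y\perp B_k$. Its part supported on $B_k$
has intersection number $-\sum_{w\in R_k,\,u(w)=u}Y_w\le0$ with each $E_u$, $u\in B_k$. Hence
either $Y$ vanishes on $B_k\cup R_k$, or $Y\ge Z_k$.

Assume that $Y\ge Z_k$. Let $\{Z_{k-1}+y_t\}_t$ be a Laufer sequence in $B_i$ from $Z_{k-1}$ to
$Z_i$, with $y_{t+1}=y_t+E_{v(t)}$. Since $\chi$ vanishes at both ends,
$(Z_{k-1}+y_t,E_{v(t)})=1$ for all $t$. Set $z_t=\min\{y_t,Z_k\}$. If $z_{t+1}\ne z_t$, then
$v(t)\in B_k$, and $z_t$ and $y_t$ have the same coefficient at $v(t)$. So
$(z_t,E_{v(t)})\le(y_t,E_{v(t)})=1$. Therefore $\chi(z_t)$ is non--decreasing. But the first
nonzero $z_t$ has $\chi=1$, while the last one is $Z_k$, with $\chi(Z_k)=0$. This is a
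contradiction.
\end{proof}

The following lemma is the key to Theorem \ref{th:splice}. It shows that $H$ is large enough to
distinguish the vertices of $R_k$.

\begin{lemma}\label{lem:min}
If $I\subsetneq R_k$ and $e=\sum_{w\in I}E^*_w$, then $e=s_{[e]}$.
\end{lemma}

\begin{proof}
Set $l=e-s_{[e]}\in L_{\ge0}$ and $Q=Z_K-K_k$. Then $Q\perp B_k$, and
$Q-\sum_{w\in R_k}E_w^*\in\cS'$ by \ref{prop:seq}{\it (d)}. The definition of $\chi$ gives
\[
\chi(l)+\chi(l+K_k)=2\chi(l)-(l,K_k)=(l,Q-l)=(l,Q-e)+(l,e-l).
\]
The two terms on the left are nonnegative. The two terms on the right are nonpositive, since
$Q-e$ and $e-l$ belong to $\cS'$. Hence all four vanish. This has three consequences.

First, $(l,Q-e)=0$ gives $l_w=0$ for $w\in R_k\setminus I$. Second, $Q-l\in\cS'$ and
$(l,Q-l)=0$ give $Q-l\perp|l|$. Third, $(l,K_k)=0$. For $v\in B_k$ we have
$(l,E_v)=-(e-l,E_v)\ge0$, so $l\perp B_k$.

It follows that $Z_K-(K_k+l)=Q-l$ is orthogonal to the support of $K_k+l$. If $l>0$, then
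Lemma \ref{lem:can} gives $K_k+l=K_i$ with $i<k$. Then $|l|\supset B_{k-1}\supset R_k$, which
contradicts the first consequence.
\end{proof}

\section{Natural line bundles. The markings of an elliptic graph}\label{s:nat}

\subsection{Cohomology along the elliptic sequence}\label{ss:coh}
Fix an analytic structure. Let $\tX_j$ be a small tubular neighbourhood of the curves of $B_j$.
It is the minimal good resolution of an elliptic germ $X_j$, whose sequence is
$B_j,\dots,B_m$. By convention $p_g(X_{m+1})=0$, and every line bundle is trivial on
$\tX_{m+1}=\emptyset$.

The two statements of this subsection are versions of results from
\cite{weakly,OkumaEll,NNIII}. We prove them in the form needed here.

\begin{proposition}\label{prop:h1}
Let $c_1(\cL)=-l'$ with $l'\in\cS'$, and set $j=j(l')$. Let $i\ge j$ be the smallest index such
that $\cL(-Z_j-\dots-Z_{i-1})$ is trivial on $\tX_i$. Then $h^1(\cL)=h^1(K_j,\cL)=p_g(X_i)$.
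\end{proposition}

\begin{proof}
Lemma \ref{lem:paths}{\it (b)} for $l\gg0$ and the monotonicity of $h^1(l,\cL)$ give
$h^1(\cL)=h^1(K_j,\cL)=h^1(\tX_j,\cL)$. If $\cL$ is trivial on $\tX_j$, we are done. Otherwise,
as $\cL$ has degree zero on the curves of $B_j$, the divisor of every section over $\tX_j$ has a
nonzero exceptional part. This part belongs to the Lipman cone of $B_j$, so it dominates $Z_j$.
Then (\ref{eq:RR}) gives $h^1(\tX_j,\cL)=h^1(\tX_j,\cL(-Z_j))$. Since $Z_j\perp B_{j+1}$ and
$Z_j\not\perp B_j$, we can repeat the argument for $\cL(-Z_j)$ on $\tX_j$, with $j+1$ in place
of $j$.
\end{proof}

\begin{corollary}\label{cor:pg}
Let $a\in\{0,\dots,m\}$ be the smallest index such that $\cO_{\tX}(Z_0)$ is trivial on
$\tX_{a+1}$. Then $p_g(X_j)=m+1-\max\{j,a\}$, and $p_g(X,o)=m+1-a$.
\end{corollary}

\begin{proof}
For $j\le m$ the space $H^0(\tX_j,\cO(-Z_j))$ consists of the functions vanishing at the
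singular point. So (\ref{eq:RR}) gives $p_g(X_j)=1+h^1(\tX_j,\cO(-Z_j))=1+p_g(X_i)$, where $i>j$
is the smallest index such that $\cO(-Z_j-\dots-Z_{i-1})$ is trivial on $\tX_i$. By
Lemma \ref{lem:const} this bundle coincides on $\tX_i$ with $\cO(-(i-j)Z_0)$. Since
$\pic(\tX_i)$ is torsion free, $i=\max\{j,a\}+1$. Now use descending induction on $j$. Finally,
$p_g(X,o)=p_g(X_0)$ by Proposition \ref{prop:h1}.
\end{proof}

Set $V_k=\pic^0(\tX_k)=H^1(\cO_{K_k})$. The restriction maps
\[
\pic^0(\tX)\xrightarrow{\ \simeq\ }V_0\to V_1\to\dots\to V_{m+1}=0
\]
are linear and onto. The kernel $W_k$ of $V_k\to V_{k+1}$ has dimension one for $k\ge a$, and it
is zero for $k<a$.

\subsection{Markings}\label{ss:mark}
Let $u=u(w)$ for some $w\in R_k$. By Lemma \ref{lem:glue}, $E_u$ meets the other curves of
$B_k$ in a single point $q$. Let $D$ be a transversal cut of $E_u$ in $\tX_k$ through a point
$p\ne q$. Define
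\[
\alpha(D):=\cO_{\tX_k}(D)\otimes\cO_{\tX_k}(E_u^*(B_k))\in V_k,
\]
where the dual cycle and the natural line bundle are those of $\tX_k$. This is the Abel map of
\cite{NNIII} for the Chern class $-E_u^*(B_k)$. We write $\alpha_w:=\alpha(E_w\cap\tX_k)$.

\begin{lemma}\label{lem:abel}
The class $\alpha(D)$ depends only on $p$. If $\xi:V_k\to\C$ is a linear form which does not
vanish on $W_k$, then $p\mapsto\xi(\alpha(D))$ is a bijection $E_u\setminus\{q\}\to\C$.
\end{lemma}

\begin{proof}
The restriction $\pic(\tX_k)\to\pic(K_k)$ is an isomorphism, and $K_k$ is reduced at $p$. This
proves the first statement. Choose a coordinate $t$ on $E_u$ with $t(q)=\infty$. The schemes
$K_k-E_u$ and $E_u$ intersect in the double point $2q\subset E_u$, so we have the exact sequence
\[
0\to\cO_{K_k}\to\cO_{K_k-E_u}\oplus\cO_{E_u}\to\cO_{2q}\to0 .
\]
Since $K_{k+1}\le K_k-E_u<K_k$, Lemma \ref{lem:paths}{\it (b)} gives
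$H^1(\cO_{K_k-E_u})=V_{k+1}$. Hence the connecting map
$\partial:H^0(\cO_{2q})=\C\oplus\C t^{-1}\to V_k$ has image $W_k$. As $\partial(1)=0$, this image
is generated by $\partial(t^{-1})$.

The bundle $\cO_{K_k}(p-p')$ is trivialized by $1$ on $K_k-E_u$, and by $(t-p')/(t-p)$ on $E_u$.
On $2q$ the ratio of the two trivializations is $1+(p-p')t^{-1}=\exp((p-p')t^{-1})$. So, up to
a fixed sign, the class of this bundle in $V_k$ is $(p-p')\,\partial(t^{-1})$. Thus
$\xi(\alpha(D))$ is a nonconstant affine function of $p$.
\end{proof}

\begin{definition}\label{def:mark}
A {\it marking} of $\Gamma$ is a map $x:R\to\C$ such that $x_w\ne x_{w'}$ whenever $w$ and $w'$
are twins. For a marking $x$ and $l'\in L'$ set
\[
\lambda_k(l'):=\sum_{w\in R_k}x_w\,l'_w\quad(0\le k\le m),\qquad
a(x):=\max\big(\{0\}\cup\{k\ge1:\lambda_k(Z_0)\ne0\}\big).
\]
We say that $x$ is {\it attached} to the analytic structure $\tX$ if for each $k$ with
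$W_k\ne0$ there is a linear form $\xi_k$ on $V_k$, not vanishing on $W_k$, such that
$x_w=\xi_k(\alpha_w)$ for all $w\in R_k$.
\end{definition}

\begin{proposition}\label{prop:mark}
(a) Every analytic structure has an attached marking, and every marking is attached to some
analytic structure.

(b) Let $x$ be attached to $\tX$. Let $l'\in L'$ and $l'\perp B_i$, where $i\geq 0$. Then
$\cO_{\tX}(l')$ is trivial on $\tX_i$ if and only if $\lambda_k(l')=0$ for all
$k\ge\max\{i,a\}$.

(c) If $x$ is attached to $\tX$, then $a=a(x)$.
\end{proposition}

\begin{proof}
(a) Given $\tX$, choose forms $\xi_k$ for $k\ge a$ and put $x_w=\xi_k(\alpha_w)$. Twins meet
$E_u$ at different points, so they get different values by Lemma \ref{lem:abel}. On the sets
$R_k$ with $k<a$ choose arbitrary distinct values.

Conversely, fix a marking $x$. Start with any analytic realization $\tX_m$ of $B_m$, and assume
that $\tX_k$ has been constructed. The spaces $W_k\subset V_k$ depend only on $\tX_k$. If
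$W_k\ne0$, choose $\xi_k$, and for $w\in R_k$ let $p_w\in E_{u(w)}$ be the point corresponding
to $x_w$ under the bijection of Lemma \ref{lem:abel}. These points are distinct, since $x$ is a
marking. If $W_k=0$, choose distinct general points $p_w\in E_{u(w)}$.

Each connected component $T$ of $B_{k-1}\setminus B_k$ contains exactly one $w\in R_k$. Take any
analytic realization of $T$ and plumb it to $\tX_k$ at $p_w$. That is, choose a coordinate
bidisc at $p_w$ in which $E_{u(w)}$ is the first axis, and a coordinate bidisc at a general
point of $E_w$ in which $E_w$ is the second axis. Then glue thin neighbourhoods of the two
configurations of curves by identifying the coordinates. This produces $\tX_{k-1}$, and it does
not change the germ of $\tX_k$ along $B_k$. After the step $k=0$ we obtain a surface $\tX$ with
graph $\Gamma$, which resolves a normal singularity by Grauert's criterion \cite{GRa}. By
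construction $x$ is attached to it.

(b) Let $k\ge i$. Since $l'\perp B_k$, the part of $l'$ supported on $B_k$ is
$\sum_{w\in R_k}l'_wE^*_{u(w)}(B_k)$. Therefore
\[
\cO_{\tX}(l')|_{\tX_k}=\sum_{w\in R_k}l'_w\,\alpha_w\quad\text{in } V_k .
\]
Indeed, after multiplication by a sufficiently divisible integer, both sides are given by the
same divisor. So for $k\ge a$ the form $\xi_k$ takes the value $\lambda_k(l')$ on this class.
On the other hand, by descending induction on $k$, an element of $V_i$ is zero if and only if
its image in $V_k$ is annihilated by $\xi_k$ for all $k\ge\max\{i,a\}$.

(c) The bundle $\cO_{\tX}(Z_0)$ is trivial on $\tX_{a+1}$, so $\lambda_k(Z_0)=0$ for $k>a$ by
(b). If $a\ge1$, then $Z_0\perp B_a$ and the bundle is not trivial on $\tX_a$. Hence
$\lambda_a(Z_0)\ne0$.
\end{proof}

\subsection{The possible values of the equivariant genera}\label{ss:values}
Fix a marking $x$ and $l'\in\cS'$, and set $j=j(l')$. Let $i\in\{j,\dots,m+1\}$ be the smallest
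index such that
\begin{equation}\label{eq:i}
\lambda_k\big(l'+(i-j)Z_0\big)=0\quad\text{for all $k$ with }\ \max\{i,a(x)\}\le k\le m,
\end{equation}
and define
\[
\eta_x(l'):=m+1-\max\{i,a(x)\}.
\]
This number depends only on $\Gamma$, $x$ and $l'$.

\begin{theorem}\label{th:all}
If $x$ is attached to $\tX$, then $h^1(\cO_{\tX}(-l'))=\eta_x(l')$ for all $l'\in\cS'$.
Consequently, the families $\{p_{g,h}\}_{h\in H}$ of the analytic structures on $\Gamma$ are
exactly the families
\[
\{\,d_h+\eta_x(s_h)\,\}_{h\in H},
\]
where $x$ runs over the markings of $\Gamma$. In particular,
\begin{equation}\label{eq:uac}
\max p_g(X_{ab},o)=\sum_{h\in H}d_h+\max_x\sum_{h\in H}\eta_x(s_h).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:const}, the bundle $\cO_{\tX}(-l'-Z_j-\dots-Z_{i-1})$ coincides on $\tX_i$
with $\cO_{\tX}(-l'-(i-j)Z_0)$. By Proposition \ref{prop:mark}{\it (b)--(c)}, it is trivial
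there if and only if (\ref{eq:i}) holds. Now Proposition \ref{prop:h1} and
Corollary \ref{cor:pg} give the first statement. The rest follows from (\ref{eq:shift}) and
Proposition \ref{prop:mark}{\it (a)}.
\end{proof}

By (\ref{eq:shift}), the theorem determines $h^1$ of every natural line bundle. Note also that
$\{\eta_x(s_h)\}_h$ depends only on which of the finitely many rational linear forms
$\lambda_k(Z_0)$ and $\lambda_k(s_h+cZ_0)$, $0\le c\le m$, vanish at $x$. So the list of all
families is obtained by a finite computation.

For a single $h$ the maximum can be evaluated. We use the following remark, which holds because
a complex vector space is not a finite union of proper subspaces:

\vspace{1mm}

\noindent $(\dagger)$ \ One can choose a marking on $R_k$ such that $\lambda_k$ annihilates some
given cycles if and only if no linear combination of these cycles agrees on $R_k$ with
$E_w-E_{w'}$ for some twins $w,w'\in R_k$. In particular, a single effective cycle can always be
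annihilated.

\vspace{1mm}

\begin{theorem}\label{th:max}
Fix $h\in H$. Let $b_h$ be the largest $k$ with $j(s_h)<k\le m$ such that some linear
combination of $s_h$ and $Z_0$ agrees on $R_k$ with $E_w-E_{w'}$ for some twins $w,w'\in R_k$.
If there is no such $k$, set $b_h=j(s_h)$. Then the maximum of $p_{g,h}$ over the analytic
structures on $\Gamma$ is
\[
d_h+m+1-b_h .
\]
\end{theorem}

\begin{proof}
Write $j=j(s_h)$ and $b=b_h$. Take any marking $x$, let $i$ be the index defined by
(\ref{eq:i}) for $l'=s_h$, and set $c=\max\{i,a(x)\}\ge j$. For $k>c$ we have
$\lambda_k(Z_0)=0$, and then $\lambda_k(s_h)=0$ by (\ref{eq:i}). By $(\dagger)$ this gives
$b\le c$, that is, $\eta_x(s_h)\le m+1-b$.

Conversely, by $(\dagger)$ there is a marking with $\lambda_k(s_h)=\lambda_k(Z_0)=0$ for all
$k>b$ and, if $b\le m$, with $\lambda_b(s_h+(b-j)Z_0)=0$. For this marking $a(x)\le b$ and
$i\le b$, so $\eta_x(s_h)\ge m+1-b$. Now apply Theorem \ref{th:all}.
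\end{proof}

For $h=0$ we have $b_0=0$. So there are structures with $a=0$, and we recover the equality
$\max p_g=m+1$ of \cite{NNtop}.

\section{The Seiberg--Witten invariants of elliptic links}\label{s:sw}

\subsection{Review of the lattice cohomology formula}\label{ss:review}
The $spin^c$--structures of $M$ form an $H$--torsor with a canonical element $\sigma_{can}$.
With the conventions of \cite{NJEMS}, the modified Seiberg--Witten invariants are
\[
\bsw_h(M):=-\ssw_{-h*\sigma_{can}}(M)-\frac{(Z_K-2r_h)^2+|\cV|}{8}.
\]
Decompose $L\otimes\R$ into unit cubes using the basis $\{E_v\}_v$. Let $S_n$ be the union of
the cubes, of all dimensions, at whose vertices $\chi_{s_h}\le n$. N\'emethi's identification of
the Seiberg--Witten invariant with the Euler characteristic of the lattice cohomology
\cite[Theorem B]{NJEMS} reads as
\begin{equation}\label{eq:eu}
\bsw_h(M)=d_h-\mu+\sum_{n\ge\mu}\ \sum_{q\ge0}(-1)^q\,\mathrm{rank}\,\widetilde H^q(S_n,\Z),
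\qquad \mu:=\min_{l\in L}\chi_{s_h}(l).
\end{equation}
A graph is {\it almost rational} if it becomes rational after the decoration of one vertex is
decreased. For such graphs, by \cite[\S4.3]{lattice},
\begin{equation}\label{eq:van}
H^q(S_n,\Z)=0\quad\text{for all $h$, all $n$ and all } q>0 .
\end{equation}

Elliptic graphs are almost rational \cite{NOSZ}. Indeed, $C$ is not reduced, since $\Gamma$ is a
tree. Decrease $E_v^2$ by one at a vertex with $C_v\ge2$. This increases $\chi(l)$ by
$l_v(l_v-1)/2$. By \ref{prop:seq}{\it (b)} the new function is positive on $L_{>0}$, so the new
graph is rational by Artin's criterion.

\subsection{The formula for an arbitrary $spin^c$--structure}

\begin{theorem}\label{th:sw}
For any elliptic graph with rational homology sphere link and any $h\in H$,
\[
\bsw_h(M)=\Pam_h=d_h+n_h=\max h^1(\cL),
\]
where the maximum runs over all analytic structures and all $\cL$ with $c_1(\cL)=-r_h$. In
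particular, $p_{g,h}\le\bsw_h(M)$ for every analytic structure.
\end{theorem}

\begin{proof}
Write $j=j(s_h)$. Note that $\chi_{s_h}=\chi$ on the cycles supported on $B_j$. Fix an analytic
structure with $a=0$, so that $h^1(\cO_{K_i})=p_g(X_i)=m+1-i$ for all $i$.

{\bf Step 1.} We compute $\Pam_h$. Choose $l\in L_{\ge0}$ with $s_h+l\in Z_K+\cS'$, and let
$i\ge j$ be given by Lemma \ref{lem:paths}{\it (b)} for $l'=s_h$. Go from $r_h$ to $s_h$ by a
Laufer sequence, then to $s_h+K_i$ by Lemma \ref{lem:paths}{\it (a)}, and then to $s_h+l$ by
Lemma \ref{lem:paths}{\it (b)}. The three parts contribute $d_h$, $m+1-i$ and $0$ to
$S(\gamma)$. Hence $\Pam_h\le d_h+n_h$.

Since $s_h\perp B_j$ and $\pic^0(\tX)\to V_j$ is onto, there is a line bundle $\cL'$ with Chern
class $-s_h$ which is trivial on $\tX_j$. By Proposition \ref{prop:h1}, $h^1(\cL')=n_h$. By
(\ref{eq:shift}), the bundle $\cL=\cL'(s_h-r_h)$ has $h^1(\cL)=d_h+n_h$. Together with
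(\ref{eq:path}), this proves the last two equalities.

{\bf Step 2.} We show that $\mu=0$ and that $S_n$ is connected for $n\ge1$. Write $l\in L$ as
$l_+-l_-$, where $l_\pm\ge0$ have disjoint supports. If $l_->0$, then $s_h-l_-\notin\cS'$ by the
minimality of $s_h$. So $(s_h-l_-,E_v)>0$ for some $v$, and necessarily $v\in|l_-|$. Then
$(s_h+l,E_v)>0$, that is, $\chi_{s_h}(l+E_v)\le\chi_{s_h}(l)$. Repeating this, we join $l$ to
$l_+$ without increasing $\chi_{s_h}$. By Lemma \ref{lem:paths}{\it (b)} we can continue in the
same way to one of the cycles $K_j,\dots,K_{m+1}$, at which $\chi_{s_h}=0$.

Hence $\mu=0$, and every component of $S_n$ contains one of these $n_h+1$ cycles. By
Lemma \ref{lem:paths}{\it (a)}, all of them are joined to $0$ in $S_1$.

{\bf Step 3.} We show that $K_j,\dots,K_{m+1}$ lie in different components of $S_0$. Consider
the function $l\mapsto h^1(\cO_{l_+})$. Suppose that $l$ and $l+E_v$ belong to $S_0$. By Step 2
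their positive parts belong to $S_0$, hence $\chi$ vanishes on both. These positive parts are
equal, or they differ by $E_v$. In the second case $\cO_{E_v}(-l_+)$ has degree $-1$, so it has
no cohomology. Thus the function is constant on the lattice points of each component of $S_0$.
Its values $m+1-i$ at the cycles $K_i$ are distinct.

Therefore $S_0$ has $n_h+1$ components. Now (\ref{eq:eu}) and (\ref{eq:van}) give
$\bsw_h(M)=d_h+n_h$.
\end{proof}

\section{The equivariant SWIC and splice quotients}\label{s:splice}

\subsection{The characterization}
We recall three facts about the splice quotients associated with $\Gamma$. Let $P(\mathbf t)$ be
the equivariant multivariable Poincar\'e series of the divisorial filtration \cite{NCL}. Let
$Z(\mathbf t)=\prod_v(1-\mathbf t^{E^*_v})^{\delta_v-2}$ be its topological counterpart, where
$\delta_v$ is the valency of $v$.

\vspace{1mm}

(S1) \ $(X,o)$ is a splice quotient if and only if, for each end vertex $v$, the bundle
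$\cO_{\tX}(-E_v^*)$ has a section whose divisor contains no exceptional curve. This is the End
Curve Theorem of Neumann and Wahl \cite{NWECTh}, cf.\ \cite[\S4.2]{NCL}.

(S2) \ Splice quotients satisfy $P(\mathbf t)=Z(\mathbf t)$ \cite[Theorem 4.1.1]{NCL}.

(S3) \ The identity $P(\mathbf t)=Z(\mathbf t)$ implies the equivariant SWIC
\cite[Theorem A and \S2.2]{NJEMS}.

\begin{theorem}\label{th:splice}
For an elliptic singularity with rational homology sphere link the following are equivalent:

(a) $p_g(X_{ab},o)=\sum_{h\in H}\bsw_h(M)$;

(b) $p_{g,h}=\bsw_h(M)$ for all $h\in H$;

(c) every marking attached to $\tX$ is zero;

(d) the zero map is a marking attached to $\tX$;

(e) $(X,o)$ is a splice quotient;

(f) $P(\mathbf t)=Z(\mathbf t)$.
\end{theorem}

\begin{proof}
The equivalence of (a) and (b) follows from the inequalities $p_{g,h}\le\bsw_h(M)$. The
implication (c)$\Rightarrow$(d) follows from \ref{prop:mark}{\it (a)}, and
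(e)$\Rightarrow$(f)$\Rightarrow$(b) are (S2) and (S3).

{\bf (b)$\Rightarrow$(c).} Let $x$ be attached to $\tX$. The identity for $h=0$ gives
$a(x)=0$. For a general $h$ it says that $\eta_x(s_h)=m+1-j(s_h)$, so (\ref{eq:i}) holds with
$i=j(s_h)$. In other words,
\begin{equation}\label{eq:zero}
\lambda_k(s_h)=0\quad\text{whenever } s_h\perp B_k .
\end{equation}

Assume that $|R_k|\ge2$. By Lemma \ref{lem:min}, (\ref{eq:zero}) applies to $E_w^*$ for every
$w\in R_k$. Hence $\sum_{w'\in R_k}(E^*_w,E^*_{w'})\,x_{w'}=0$ for all $w\in R_k$. The matrix of
this system is negative definite, so $x$ vanishes on $R_k$.

Assume that $R_k=\{w\}$. If $k\ge1$, then $\lambda_k(Z_0)=0$ and $(Z_0)_w>0$, so $x_w=0$. If
$k=0$, then $B_0\ne\cV$, and $s_{[Z_K]}=Z_K-K_0$ has negative intersection number with $E_w$.
So it is nonzero, and all its coefficients are positive. Now (\ref{eq:zero}) for $h=[Z_K]$ gives
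$x_w=0$.

{\bf (d)$\Rightarrow$(e).} By Theorem \ref{th:all} for $x=0$,
\begin{equation}\label{eq:top}
h^1(\cO_{\tX}(-l'))=m+1-j(l')\quad\text{for all } l'\in\cS'.
\end{equation}
Fix an end vertex $v$ and set $j=j(E_v^*)$. Thus $v\in B_{j-1}\setminus B_j$. Let $F$ be the
exceptional part of the divisor of a generic section of $\cO_{\tX}(-E^*_v)$. Then every section
vanishes along $F$, and $E_v^*+F\in\cS'$. By (S1) we have to show that $F=0$.

Set $i=j(E_v^*+F)$. From (\ref{eq:RR}) and (\ref{eq:top}) we get
\begin{equation}\label{eq:F}
\chi(F)+F_v=j-i .
\end{equation}
Since $E^*_v+F\perp B_i$, we have $(F,K_i)=(K_i)_v$. So $\chi(F+K_i)\ge0$ reads as
$\chi(F)\ge(K_i)_v$. Moreover, $(K_i)_v\ge j-i$ by \ref{prop:seq}{\it (c)}. Comparison with
(\ref{eq:F}) gives
\[
F_v=0\qquad\text{and}\qquad\chi(F)=(K_i)_v=j-i .
\]
Suppose that $F>0$. The subgraph $B=\cV\setminus\{v\}$ is connected, and
$(F,E_w)\le\delta_{vw}$ for all $w$. Hence $F$ dominates the fundamental cycle $Z_B$ of $B$.

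{\bf Case 1.} Assume that $v\notin B_m$. Then $B$ is an elliptic minimal good graph, and
$\chi(Z_B)=0$. By Lemma \ref{lem:can}, its elliptic sequence is $B_j,\dots,B_m$. We have
$(Z_B,E_v)\le(F,E_v)\le1$, so $E_v^*+Z_B\in\cS'$. Every section vanishes along $Z_B$, so
(\ref{eq:F}) holds for $Z_B$ in place of $F$. It gives $j(E_v^*+Z_B)=j$, hence $Z_B\perp B_j$.
This contradicts \ref{prop:seq}{\it (e)} applied to $B$.

{\bf Case 2.} Assume that $v\in B_m$, that is, $j=m+1$. Since $F\not\ge C$, we have
$\chi(F)\ge1$, so $i\le m$. The cycle $K_i=Z_i+\dots+Z_{m-1}+C$ has coefficient $m+1-i$ at $v$,
hence $C_v=1$. Set $y=\min\{C,F\}$. Then $0<y<C$. For $w\in|C-y|$ we have $y_w=F_w$, so
$(y,E_w)\le(F,E_w)\le\delta_{vw}$. Thus $(y,C-y)\le C_v=1$, and
\[
0=\chi(C)=\chi(y)+\chi(C-y)-(y,C-y)\ge1+1-1,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:graphs}
(a) Some analytic structure on $\Gamma$ satisfies the equivariant SWIC if and only if $\Gamma$
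has no twins.

(b) All the $\Q$--Gorenstein structures on $\Gamma$ satisfy the equivariant SWIC if and only if
$|R_k|\le1$ for all $k$.
\end{corollary}

\begin{proof}
(a) The zero map is a marking exactly when there are no twins. Apply
Proposition \ref{prop:mark}{\it (a)} and Theorem \ref{th:splice}.

(b) The germ is $\Q$--Gorenstein if and only if $\Omega^2_{\tX}\otimes\cO_{\tX}(Z_K)$ is the
zero element of $\pic^0(\tX)\simeq V_a$. The germ $X_a$ is numerically Gorenstein, and its
geometric genus equals the length of its elliptic sequence. Hence it is Gorenstein
\cite{Yau1,weakly}, that is, $\Omega^2_{\tX_a}\simeq\cO_{\tX_a}(-K_a)$. So the condition says
that $\cO_{\tX}(Z_K-K_a)$ is trivial on $\tX_a$. Let $x$ be attached to $\tX$. For $k\ge a$,
Lemma \ref{lem:const} gives $\lambda_k(K_a)=(k-a)\lambda_k(Z_0)=0$. By
Proposition \ref{prop:mark}{\it (b)} we conclude that
\[
(X,o)\text{ is $\Q$--Gorenstein}\iff\lambda_k(Z_K)=0\ \text{ for all } k\ge a(x).
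\]

All the coefficients of $Z_K$ are positive. If $|R_k|\le1$ for all $k$, the last condition
forces $x$ to vanish on $R_k$ for $k\ge a(x)$. Then $a(x)=0$ by its definition, so $x=0$ and
Theorem \ref{th:splice} applies. If $|R_k|\ge2$ for some $k$, then by $(\dagger)$ a generic
solution $x$ of the equations $\lambda_0(Z_K)=\dots=\lambda_m(Z_K)=0$ is a nonzero marking. A
structure to which it is attached is $\Q$--Gorenstein, and it violates
\ref{th:splice}{\it (c)}.
\end{proof}

\begin{remark}
The absence of twins is the `extension criterion' of \cite{NNIII}. There it is shown, for good
minimal resolutions, to be equivalent to the existence of a splice quotient structure. The
equivalence of (d) and (e) in Theorem \ref{th:splice} corresponds to the analytic
characterizations of the end curve condition in the same paper. The new point is the
implication (b)$\Rightarrow$(c): the end curve condition is forced by numerical identities, and
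in fact by the single identity (a).
\end{remark}

\begin{remark}\label{rem:limit}
Ellipticity cannot be dropped from Theorem \ref{th:splice}. N\'emethi and Okuma \cite{NO17}
study a graph with $H=0$ and $\min\chi=-1$. It supports a germ of splice type with $p_g=3$, so
$\bsw_0(M)=3$. It also supports a non--Gorenstein germ with $p_g=3$. The latter satisfies (b),
but not (e).
\end{remark}

\subsection{Examples}
In both examples the minimal resolution is not good, and $B_m$ is the total transform of a
rational curve $\bar C$ with one ordinary cusp. We describe the cycles in the minimal
resolution and pull them back.

\begin{example}\label{ex:hyp}
For $m\ge1$ consider the hypersurface singularity
\[
z_3^2=z_1^4+z_1^3z_2^{m+1}+z_2^{4m+5}.
\]
The blow--up with weights $(m+1,1,2m+2)$ produces the curve $\bar C$, with affine equation
$z_3^2=z_1^4+z_1^3$. The resulting surface has singularities of type $A_m$ at the two points at
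infinity of $\bar C$, and it is smooth elsewhere. So the minimal resolution consists of
$\bar C$ and two strings of $(-2)$--curves of length $m$ attached to it. The function $z_2$
vanishes to order one along all these curves, which gives $\bar C^2=-2$.

The graph is elliptic, and $B_k$ consists of the curves at distance at most $m-k$ from
$\bar C$. The only twins are the two neighbours $w,w'$ of $\bar C$, which form $R_m$. The lattice
is $A_{2m+1}$, so $H=\Z_{2m+2}$, and the nonzero cycles $s_h$ are the $2m+1$ dual cycles
$E^*_v$.

Let $s_h=E_v^*$, where $v$ is at distance $t\ge1$ from $\bar C$. Then $n_h=t$. The coefficients
of $s_h$ on $R_m$ are in the ratio $m:(m+2)$, while those of $Z_0$ are equal. Hence $b_h=m$, and
\[
\bsw_h(M)=d_h+t,\qquad \max p_{g,h}=d_h+1 .
\]
For $t=m$ every analytic structure misses the Seiberg--Witten invariant by at least $m-1$. The
hypersurface itself is Gorenstein, so $p_g=m+1$ \cite{weakly} and $a=0$. Hence
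$x_w=-x_{w'}\ne0$, and $\lambda_m(s_h)\ne0$. By Theorem \ref{th:all}, $p_{g,h}=d_h$. So the
hypersurface satisfies the SWIC for $h=0$, but violates it for $2m$ of the $2m+2$ classes.
\end{example}

\begin{example}\label{ex:EM}
Attach $2\nu+1$ disjoint $(-2)$--curves to $\bar C$, where $\bar C^2<-(2\nu+1)$. The graph is
elliptic with $m=0$. The $(-2)$--vertices form $R_0$, and any two of them are twins.

The cycles $s_h$ orthogonal to $B_0$ are exactly the sums $e_I=\sum_{w\in I}E_w^*$,
$I\subset R_0$. Indeed, no $E_w^*$ can occur twice, since $2E^*_w-E_w\in\cS'$. Conversely, $e_I$
is minimal in its class by Lemma \ref{lem:min} if $I\ne R_0$, while $e_{R_0}=s_{[Z_K]}$. Thus
\[
\sum_h\bsw_h(M)=\sum_hd_h+2^{2\nu+1}.
\]

Set $y_w=\lambda_0(E_w^*)$. The map $x\mapsto y$ is a linear isomorphism, and
$y_w-y_{w'}=(x_w-x_{w'})/2$. So $x$ is a marking if and only if the numbers $y_w$ are distinct.
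Moreover, $\eta_x(e_I)=1$ if $\sum_{w\in I}y_w=0$, and $\eta_x(e_I)=0$ otherwise. Hence the
maximum in (\ref{eq:uac}) is the largest possible number of zero--sum subsets of a set of
$2\nu+1$ complex numbers. A generic $\R$--linear projection $\C\to\R$ reduces this question to
real numbers, where it is the Erd\H os--Moser problem. By Stanley's theorem \cite{Stanley}, the
set $\{-\nu,\dots,\nu\}$ is optimal. Therefore
\[
\max p_g(X_{ab},o)=\sum_hd_h+\Big(\text{the constant term of }\prod_{i=-\nu}^{\nu}(1+q^i)\Big).
\]
\end{example}

\begin{thebibliography}{LMN05}

\bibitem[BN10]{BN} Braun, G. and N\'emethi, A.:
Surgery formula for Seiberg--Witten invariants of negative definite plumbed 3--manifolds,
{\em J. Reine Angew. Math.} {\bf 638} (2010), 189--208.

\bibitem[Gr62]{GRa} Grauert, H.: \"Uber Modifikationen und exzeptionelle analytische Mengen,
{\em Math. Ann.} {\bf 146} (1962), 331--368.

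\bibitem[L22]{Lcan} L\'aszl\'o, T.: On a canonical polynomial for links of elliptic
singularities, arXiv:2201.10837.

\bibitem[La77]{Laufer77} Laufer, H.B.: On minimally elliptic singularities,
{\em Amer. J. Math.} {\bf 99} (1977), 1257--1295.

\bibitem[LMN05]{LMN} Luengo-Velasco, I., Melle-Hern\'andez, A. and N\'emethi, A.:
Links and analytic invariants of superisolated singularities,
{\em J. Algebraic Geom.} {\bf 14} (2005), 543--565.

\bibitem[Na19]{Nagy} Nagy, J.: Invariants of relatively generic structures on normal surface
singularities, arXiv:1910.03275.

\bibitem[NN18]{NNII} Nagy, J. and N\'emethi, A.: The Abel map for surface singularities II.
Generic analytic structure, arXiv:1809.03744.

\bibitem[NN19a]{NNtop} Nagy, J. and N\'emethi, A.: On the topology of elliptic singularities,
arXiv:1901.06224.

\bibitem[NN19b]{NNIII} Nagy, J. and N\'emethi, A.: The Abel map for surface singularities III.
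Elliptic germs, arXiv:1902.07493.

\bibitem[N99]{weakly} N\'emethi, A.: ``Weakly'' elliptic Gorenstein singularities of surfaces,
{\em Invent. Math.} {\bf 137} (1999), 145--167.

\bibitem[N05]{NOSZ} N\'emethi, A.: On the Ozsv\'ath--Szab\'o invariant of negative definite
plumbed 3--manifolds, {\em Geom. Topol.} {\bf 9} (2005), 991--1042.

\bibitem[N07]{trieste} N\'emethi, A.: Graded roots and singularities,
{\em Singularities in geometry and topology}, World Sci. Publ. (2007), 394--463.

\bibitem[N08]{lattice} N\'emethi, A.: Lattice cohomology of normal surface singularities,
{\em Publ. RIMS Kyoto Univ.} {\bf 44} (2008), 507--543.

\bibitem[N11]{NJEMS} N\'emethi, A.: The Seiberg--Witten invariants of negative definite plumbed
3--manifolds, {\em J. Eur. Math. Soc.} {\bf 13} (2011), 959--974; arXiv:1003.1254.

\bibitem[N12]{NCL} N\'emethi, A.: The cohomology of line bundles of splice--quotient
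singularities, {\em Adv. Math.} {\bf 229} (2012), 2503--2524; arXiv:0810.4129.

\bibitem[NNi02]{NN1} N\'emethi, A. and Nicolaescu, L.I.: Seiberg--Witten invariants and surface
singularities, {\em Geom. Topol.} {\bf 6} (2002), 269--328.

\bibitem[NO17]{NO17} N\'emethi, A. and Okuma, T.: Analytic singularities supported by a specific
integral homology sphere link, arXiv:1711.03384.

\bibitem[NW10]{NWECTh} Neumann, W.D. and Wahl, J.: The End Curve Theorem for normal complex
surface singularities, {\em J. Eur. Math. Soc.} {\bf 12} (2010), 471--503.

\bibitem[O05]{OkumaEll} Okuma, T.: Numerical Gorenstein elliptic singularities,
{\em Math. Z.} {\bf 249} (2005), 31--62.

\bibitem[St80]{Stanley} Stanley, R.P.: Weyl groups, the hard Lefschetz theorem, and the Sperner
property, {\em SIAM J. Algebraic Discrete Methods} {\bf 1} (1980), 168--184.

\bibitem[Y80]{Yau1} Yau, S. S.-T.: On maximally elliptic singularities,
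{\em Trans. Amer. Math. Soc.} {\bf 257} (1980), 269--329.

\end{thebibliography}

\end{document}
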